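\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\res}{\mathbf{R}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}^\star}
\newcommand{\La}{\Lambda}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
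\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Tamagawa numbers for arbitrary extensions]{Tamagawa numbers and the Hasse norm principle for arbitrary extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an \'etale algebra over a number field. We express the Tate--Shafarevich group and the Tamagawa number of its norm one torus through the homology of a complex built from the field factors of the tensor powers of $E$. For a Galois field extension this is Tate's theorem. In general it computes both invariants in randomized polynomial time once the ramified primes are known, with no use of the Galois closure.

We then prove that the obstruction to the Hasse norm principle for any field extension of degree $n$ has order at most $n^{(\log_2n-1)/2}$. This bound is attained whenever $n$ is a power of $2$.

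Maximal tori of $\mathrm{GSp}_{2g}$ behave differently. We attach to every graph a CM-\'etale algebra whose torus satisfies the Hasse principle exactly when the graph is $4$-colourable. Computing Tamagawa numbers of these tori is therefore NP-hard, and so is deciding whether two rational bilinear forms are similar.
\end{abstract}
\maketitle

\section{Introduction}

The Tamagawa number $\tau(\T)$ of an algebraic torus over a number field $k$ is the volume of a canonical adelic quotient. By a formula of Ono \cite{Ono} it equals $|H^1(k,\X(\T))|/|\Sh^1(\T)|$. The numerator is usually accessible. The denominator counts the torsors under $\T$ that have points everywhere locally, and most of the difficulty lies there. This article asks whether it can be computed efficiently, and how large it can be.

The basic example is the norm one torus of an extension $K/k$ of degree $n$. Here $\Sh^1(\T)$ is the group of elements of $k^\times$ that are norms everywhere locally, modulo global norms. For Galois extensions Tate \cite[p.~198]{Tate} described it by the Schur multipliers of the Galois group and of the decomposition groups. For other extensions, the method of Drakokhrust and Platonov \cite{DP}, developed further in \cite{MN}, works inside the Galois closure or a central extension of it. That field can have degree $n!$, and results have been obtained one family at a time. They cover prime degree \cite{Bartels}, symmetric and alternating groups \cite{MN}, degrees up to $16$ by computer \cite{HKY}, certain degrees with a simple prime factor \cite{Oki}, and products of fields one of which is cyclic \cite{BLP}.

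A second family consists of the maximal tori of $\mathrm{GSp}_{2g}$ attached to CM-\'etale algebras. Their Tate--Shafarevich groups control the Hasse principle for similarity of bilinear forms \cite{Cortella}, and their Tamagawa numbers enter the mass formula for isogeny classes of abelian varieties over finite fields \cite{AAGG}. R\"ud \cite{Rud} set out to compute these numbers for arbitrary maximal tori. He determined the numerator, studied the denominator for Galois fields and in small degree, and asked how small the quotient can be. Liang, Oki, Yang and Yu \cite{LOYY} showed that every power of $2$ occurs, and described the denominator by conditions at all decomposition groups.

For the first family we give a formula valid for every \'etale algebra, a polynomial time algorithm, and a sharp bound. For the second we show that no such algorithm exists unless every problem in NP has one.

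\subsection{Statement of the main results}

Let $E$ be an \'etale $k$-algebra and $\T_E$ its norm one torus. The field factors of $E^{\otimes(j+1)}$ are the $j$-simplices of a simplicial set $B$, which we call the \emph{orbit complex}. For a place $v$ of $k$, the $k_v$-algebra $E\otimes_k k_v$ gives in the same way a complex $B_v$ with a map to $B$. Homology is taken with integer coefficients. In Theorems \ref{thm:formula} and \ref{thm:algo} we prove:

\begin{theorem}\label{intro:formula}
For every \'etale algebra $E$ over a number field $k$,
\[
\Sh^1(\T_E)\cong\Coker\Big(\bigoplus_{v\text{ ramified}}H_2(B_v)\to H_2(B)\Big),
\qquad
\tau(\T_E)=\frac{|H_1(B)|}{|\Sh^1(\T_E)|}.
\]
Given $k$, $E$ and the ramified primes, both can be computed by a Las Vegas algorithm in polynomial time. In particular this decides the Hasse norm principle and the multinorm principle.
\end{theorem}

Next we determine how badly the Hasse norm principle can fail in a given degree. Throughout we write
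\[\gamma(n)=n^{(\log_2n-1)/2}.\]

\begin{theorem}[Theorem \ref{thm:bound}]\label{intro:bound}
For every extension $K/k$ of number fields of degree $n$,
\[|\Sh^1(\T_K)|\leq\gamma(n),\qquad\text{and hence}\qquad\tau(\T_K)\geq 1/\gamma(n).\]
If $n$ is a power of $2$, the first bound is attained over every $k$.
\end{theorem}

For Galois extensions this follows from Tate's theorem and Green's bound for the Schur multiplier \cite{Green}. For arbitrary extensions we know of no earlier bound that is subexponential in $n$. Our proof reduces to primitive permutation groups, where it uses the classification of finite simple groups.

Finally, let $\T^K\subset\mathrm{GSp}_{2g}$ denote the torus of a CM-\'etale algebra $K$.

\begin{theorem}\label{intro:cm}
From a graph with $r\geq1$ edges one can construct in polynomial time a product $K$ of $r$ biquadratic CM-fields, together with its ramified primes, such that:
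\begin{itemize}
\item If the graph is $4$-colourable then $\Sh^1(\T^K)=0$ and $\tau(\T^K)=2^r$. Otherwise $\Sh^1(\T^K)=\ZZ/2\ZZ$ and $\tau(\T^K)=2^{r-1}$. (Theorem \ref{thm:colour})
\item There are two explicit bilinear forms on $K$, similar over every completion of $\QQ$, which are similar over $\QQ$ if and only if the graph is $4$-colourable. (Corollary \ref{cor:forms})
\end{itemize}
Hence it is NP-hard to compute Tamagawa numbers of maximal tori of $\mathrm{GSp}_{2g}$, and to decide similarity of rational bilinear forms.
\end{theorem}

The cohomology of $B$ is the relative group cohomology of Adamson \cite{Adamson}, and is an instance of Amitsur's construction \cite{Amitsur}. We use it in place of the flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. The group $D(\Gamma,\Omega)$ below is dual to the focal quotient that appears in \cite{DP} and \cite[Theorem 1.1]{MN}. Theorem \ref{intro:cm} was suggested by the NP-completeness of finding fixed-point-free elements in permutation groups \cite{CW}.

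\section{Preliminaries}

\subsection{Definition of the tori}

For a nonzero \'etale $k$-algebra $E$ we put
\[\T_E=\Ker\big(N_{E/k}:\res_{E/k}\gm\to\gm\big),\]
so that $H^1(k,\T_E)=k^\times/N_{E/k}E^\times$. For a product $K$ of CM-fields, with conjugation $x\mapsto\bar x$ and fixed algebra $K^+$, we follow \cite{Rud} and define $\T^K$ by the exact sequence
\begin{equation}\label{eq:cm}
1\to\T^K\to\gm\times\res_{K/\QQ}\gm\xrightarrow{(\lambda,x)\mapsto\lambda^{-1}x\bar x}\res_{K^+/\QQ}\gm\to1 .
\end{equation}
It is a maximal torus of $\mathrm{GSp}_{2g}$, where $2g=[K:\QQ]$.

We write $A^\vee$ for the group of continuous characters $A\to\QQ/\ZZ$. Let $\T$ be a torus with character lattice $\La$, split by a finite Galois extension with group $G$ and decomposition groups $G_v$. Put
\[
\Sh^2(\La)=\bigcap_v\Ker\big(H^2(G,\La)\to H^2(G_v,\La)\big),
\]
and define $\Sh^2_{\mathcal C}(\La)$ in the same way using the cyclic subgroups of $G$. By the Chebotarev density theorem $\Sh^2(\La)\subset\Sh^2_{\mathcal C}(\La)$. The larger group is $H^1(k,\mathrm{Pic})$ of a smooth compactification of $\T$, that is, its Brauer group modulo constants \cite[Proposition 9.5]{CTS}.

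\begin{theorem}[\cite{Ono}, {\cite[Theorem 6.10]{PR}}]\label{thm:ono}
We have $\Sh^1(\T)\cong\Sh^2(\La)^\vee$ and $\tau(\T)=|H^1(G,\La)|/|\Sh^1(\T)|$.
\end{theorem}

We also use Tate's theorem that $H^3(\Gamma_k,\ZZ)=H^2(\Gamma_k,\QQ/\ZZ)=0$ for the absolute Galois group $\Gamma_k$ of a number field \cite[\S6.5]{Serre}.

\subsection{Character lattices}

Let a profinite group $\Gamma$ act continuously on a finite nonempty set $\Omega$, with stabilizers $\Gamma_x$. We view $\ZZ[\Omega]$ as the module of functions $\Omega\to\ZZ$, and define $\La_\Omega$ by
\begin{equation}\label{eq:lattice}
0\to\ZZ\to\ZZ[\Omega]\to\La_\Omega\to0 .
\end{equation}
If $\Omega=\mathrm{Hom}_k(E,\bar k)$ then $\La_\Omega=\X(\T_E)$.

By a \emph{family} on $\Omega$ we mean a collection of characters $\chi_x\in\Gamma_x^\vee$, for $x\in\Omega$, such that $\chi_{gx}(ghg^{-1})=\chi_x(h)$ for all $g\in\Gamma$ and $h\in\Gamma_x$.

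\begin{lemma}\label{lem:perm}
We have $H^1(\Gamma,\ZZ[\Omega])=0$, and $H^2(\Gamma,\ZZ[\Omega])$ is the group of families on $\Omega$. Restriction to a closed subgroup and pull-back along a map of $\Gamma$-sets are both given by restricting characters.
\end{lemma}
\begin{proof}
We have $H^2(\Gamma,\ZZ[\Omega])=H^1(\Gamma,\mathrm{Map}(\Omega,\QQ/\ZZ))$. Send a cocycle $c$ to the family $\chi_x(h)=c(h)(x)$, and apply Shapiro's lemma to each orbit.
\end{proof}

\section{The orbit complex}

\subsection{Definition and properties}

Let $B=B(\Gamma,\Omega)$ be the simplicial set whose $j$-simplices are the orbits of $\Gamma$ on $\Omega^{j+1}$. Faces omit a coordinate and degeneracies repeat one. It depends only on the image of $\Gamma$ in $\mathrm{Sym}(\Omega)$.

Put $C^j=\ZZ[\Omega^{j+1}]$. With the usual alternating differential, the sequence
\[0\to\ZZ\to C^0\to C^1\to C^2\to\cdots\]
is exact: inserting a fixed point of $\Omega$ as first coordinate is a contracting homotopy of abelian groups. The invariants $(C^\bullet)^\Gamma$ form the cochain complex of $B$. Taking invariants is exact over $\QQ$, so $H_j(B)$ is finite for $j\geq1$, and $H^{j+1}(B,\ZZ)=H_j(B)^\vee$.

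\begin{proposition}\label{prop:exact}
We have $H^1(\Gamma,\La_\Omega)=H^2(B,\ZZ)$, and there is an exact sequence
\[0\to H^3(B,\ZZ)\to H^2(\Gamma,\La_\Omega)\to H^2(\Gamma,C^1),\]
compatible with restriction to closed subgroups.
\end{proposition}
\begin{proof}
Let $F^j=\Ker(C^j\to C^{j+1})$, so that $F^1=\La_\Omega$. Consider the sequences $0\to F^j\to C^j\to F^{j+1}\to0$. Since $H^1(\Gamma,C^j)=0$, we get
\[H^1(\Gamma,F^j)=\Coker\big((C^j)^\Gamma\to(F^{j+1})^\Gamma\big)=H^{j+1}(B,\ZZ).\]
The case $j=1$ is the first claim. The sequence for $j=1$ also gives the exact sequence $0\to H^1(\Gamma,F^2)\to H^2(\Gamma,F^1)\to H^2(\Gamma,C^1)$, which is the second.
\end{proof}

Call a family \emph{compatible} if $\chi_x=\chi_y$ on $\Gamma_x\cap\Gamma_y$ for all $x,y\in\Omega$. A character of $\Gamma$ gives a compatible family by restriction. We define
\[D(\Gamma,\Omega)=\{\text{compatible families}\}\,/\,\{\text{restrictions of characters of }\Gamma\}.\]

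\begin{lemma}\label{lem:D}
The group $D(\Gamma,\Omega)$ embeds in $H^3(B,\ZZ)$, and the two are equal if $H^3(\Gamma,\ZZ)=0$. If $\Gamma$ is transitive then $|\Omega|$ kills $D(\Gamma,\Omega)$.
\end{lemma}
\begin{proof}
By \eqref{eq:lattice}, families modulo $\Gamma^\vee=H^2(\Gamma,\ZZ)$ form the kernel of $H^2(\Gamma,\La_\Omega)\to H^3(\Gamma,\ZZ)$. By Lemma \ref{lem:perm}, a family maps to zero in $H^2(\Gamma,C^1)$ exactly when it is compatible. Now apply Proposition \ref{prop:exact}.

The restriction of a compatible family to $\Gamma_x$ comes from the character $\chi_x$, so its class in $H^2(\Gamma_x,\La_\Omega)$ is zero. The last claim follows by corestriction.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $\Gamma$ is finite cyclic then $H^3(B,\ZZ)=0$.
\end{lemma}
\begin{proof}
Here $H^3(\Gamma,\ZZ)=0$, so we must extend a compatible family to $\Gamma$. We may treat one Sylow subgroup $P$ at a time. The groups $P\cap\Gamma_x$ are totally ordered by inclusion. Take $x$ for which this group is largest and extend $\chi_x|_{P\cap\Gamma_x}$ to $P$. By compatibility the extension agrees with every $\chi_y$ on $P\cap\Gamma_y$.
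\end{proof}

\subsection{Application to the Tamagawa number}

Let $\Omega=\mathrm{Hom}_k(E,\bar k)$, let $G$ be the Galois group of the splitting field of $E$, and put $B=B(G,\Omega)$ and $B_v=B(G_v,\Omega)$. By Galois theory, the $j$-simplices of $B$ are the field factors of $E^{\otimes(j+1)}$, and those of $B_v$ are the places of these factors above $v$.

\begin{theorem}\label{thm:formula}
We have $H^1(G,\La_\Omega)=H_1(B)^\vee$ and $\Sh^2_{\mathcal C}(\La_\Omega)=H_2(B)^\vee$. Moreover
\[\Sh^1(\T_E)\cong\Coker\Big(\bigoplus_vH_2(B_v)\to H_2(B)\Big),\]
where only the finite places ramified in $E$ contribute, and $\tau(\T_E)=|H_1(B)|/|\Sh^1(\T_E)|$.
\end{theorem}
\begin{proof}
The first equality is in Proposition \ref{prop:exact}. By the same proposition and Lemma \ref{lem:cyclic}, every class of $H^3(B,\ZZ)\subset H^2(G,\La_\Omega)$ vanishes on cyclic subgroups. Conversely, take a class vanishing on cyclic subgroups. Its image in $H^2(G,C^1)$ is a family of characters, each vanishing on every cyclic subgroup of its domain. This image is therefore zero, and the class lies in $H^3(B,\ZZ)$. This proves the second equality.

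Since $H^3(B_v,\ZZ)$ injects into $H^2(G_v,\La_\Omega)$, we obtain
\[\Sh^2(\La_\Omega)=\Ker\Big(H^3(B,\ZZ)\to\prod_vH^3(B_v,\ZZ)\Big).\]
At infinite and unramified places $G_v$ is cyclic, so $H^3(B_v,\ZZ)=0$. Dualize and apply Theorem \ref{thm:ono}.
\end{proof}

\begin{example}
If $E$ is a Galois field extension then $G$ acts freely on $\Omega$. So $B$ and $B_v$ are classifying spaces for $G$ and $G_v$, and we recover Tate's theorem.
\end{example}

\begin{example}
If $G$ is $4$-transitive, a simplex of dimension $j\leq3$ is determined by which of its coordinates are equal, that is, by a partition of $\{0,\dots,j\}$. The complex of all such partitions is contracted by adding a new singleton in front. Hence $H_1(B)=H_2(B)=0$ and $\tau(\T_E)=1$. This recovers the known results for the natural actions of $S_n$ with $n\geq4$ and $A_n$ with $n\geq6$.
\end{example}

\begin{example}
Let $G=A_4$ act on four points. The nondegenerate simplices of dimensions $1$ and $2$ are one edge $e$, the triangle $u=(x,y,x)$, and two orbits $t_1,t_2$ of triples of distinct points. We have $\partial u=2e$ and $\partial t_i=e$, and the boundaries of $3$-simplices are spanned by $u-t_1-t_2$ and $2(t_1-t_2)$. So $H_1(B)=0$, $H_2(B)=\ZZ/2\ZZ$, and $\tau(\T_E)\in\{1,\frac12\}$.
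\end{example}

\subsection{Computation in polynomial time}

We assume that $k$ and $E$ are given by defining polynomials or by rational structure constants.

\begin{theorem}\label{thm:algo}
The groups $H^1(k,\X(\T_E))$ and $\Sh^2_{\mathcal C}(\X(\T_E))$ can be computed in deterministic polynomial time. Suppose that the input also includes a list of rational primes containing all those below the finite places ramified in $E/k$. Then $\Sh^1(\T_E)$ and $\tau(\T_E)$ can be computed by a Las Vegas algorithm in expected polynomial time.
\end{theorem}
\begin{proof}
Let $n=[E:k]$. For $j\leq3$ the algebra $A_j=E^{\otimes(j+1)}$ has dimension at most $n^4[k:\QQ]$ over $\QQ$. Its maximal ideals can be found in deterministic polynomial time \cite{FR}. They are the $j$-simplices of $B$. The faces of a maximal ideal are its inverse images under the maps $A_{j-1}\to A_j$ that insert $1$ in one position. Thus we know the chain complex of $B$ up to degree $3$. Smith normal forms, computable in polynomial time \cite{KB}, give $H_1(B)$ and $H_2(B)$.

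Let $p$ be a prime in the list. For $j\leq2$, compute in polynomial time an order $\mathcal O_j\subset A_j$ that is maximal at $p$ \cite[Theorem 1.2]{BL}. The $j$-simplices of $\bigsqcup_{v\mid p}B_v$ are the maximal ideals of $\mathcal O_j/p\mathcal O_j$. These can be found in Las Vegas polynomial time \cite{FR}; randomness is needed only to factor polynomials over $\mathbb F_p$. The insertion maps preserve the rings $\mathcal O_j\otimes\ZZ_{(p)}$, which are the integral closures of $\ZZ_{(p)}$. So the faces are again computed as inverse images. The map to $B$ sends a maximal ideal to the field factor it belongs to.

We can now compute the $2$-cycles of each $B_v$ and their images in $B$. By Theorem \ref{thm:formula}, $\Sh^1(\T_E)$ is the group of $2$-cycles of $B$ modulo these images and the boundaries. One more Smith normal form computes it.
\end{proof}

\section{Bounding the denominator}

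By Theorem \ref{thm:formula}, Lemma \ref{lem:D} and the vanishing of $H^3(\Gamma_k,\ZZ)$, we have
\begin{equation}\label{eq:shaD}
\Sh^1(\T_E)^\vee\subset\Sh^2_{\mathcal C}(\La_\Omega)=D(\Gamma_k,\Omega).
\end{equation}
We will prove that $|D(\Gamma,\Omega)|\leq\gamma(|\Omega|)$ for every transitive action of a profinite group. We use the following properties of $\gamma$:
\begin{equation}\label{eq:gamma}
\gamma(dm)=\gamma(d)\,\gamma(m)\,d^{\log_2m},\qquad\gamma(m)\geq m^j\ \text{ for }m\geq2^{2j+1}.
\end{equation}
Also $\gamma(m)/m$ is increasing for $m\geq3$.

\subsection{Reduction to primitive groups}

For a primitive permutation group $G$ on a set $\Omega'$ of size $m\geq2$, put
\[
h(G)=\begin{cases}|H^2(G,\La_{\Omega'})[m]|&\text{if $G$ is $2$-transitive,}\\ |H^2(G,\La_{\Omega'})|&\text{otherwise.}\end{cases}
\]

Let $\Gamma$ act transitively on $\Omega$, with $|\Omega|>1$. Choose a $\Gamma$-map $\pi$ from $\Omega$ onto a primitive $\Gamma$-set $\Omega'$ of size $m\geq2$. Its fibres $\Omega_z$ have size $d=|\Omega|/m$. Let $G$ be the image of $\Gamma$ in $\mathrm{Sym}(\Omega')$. Fix distinct points $x,y\in\Omega'$ and put $M=\Gamma_x$ and $W=\Gamma_x\cap\Gamma_y$.

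Every $\psi\in M^\vee$ extends to a unique family $(\psi_z)_{z\in\Omega'}$ with $\psi_x=\psi$. Let $\Psi\subset M^\vee$ consist of those $\psi$ for which the pull-back of this family to $\Omega$ is compatible. Let $A\subset\Psi$ consist of those for which the pull-back is zero. Define
\[\Delta:\Psi\to W^\vee,\qquad\Delta\psi=(\psi_x-\psi_y)|_W .\]

\begin{lemma}\label{lem:delta}
We have $|\Delta\Psi/\Delta A|\leq d^{\log_2m}$.
\end{lemma}
\begin{proof}
Let $b\in\Omega_x$ and $c\in\Omega_y$. The stabilizers $W_b$ and $W_c$ have index at most $d$ in $W$. By compatibility, $\Delta\Psi$ vanishes on $W_b\cap W_c=\Gamma_b\cap\Gamma_c$. Hence $|\Delta\Psi|\leq d^2$, which suffices if $m\geq4$.

For $m\leq3$ we prove the bound $d$. Let $A_b,A_c\subset W^\vee$ be the annihilators of $W_b$ and $W_c$. The common kernel $W^0$ of the characters in $A_b\cap A_c$ has index $|A_b\cap A_c|$ in $W$, and it contains $W_b$ and $W_c$. Therefore
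\[[W_b:W_b\cap W_c]\leq[W^0:W_c]\leq d/|A_b\cap A_c| .\]
Restricting the elements of $\Delta\Psi$ to $W_b$, we deduce
\begin{equation}\label{eq:key}
|\Delta\Psi|\leq d\cdot\frac{|\Delta\Psi\cap A_b|}{|A_b\cap A_c|}.
\end{equation}

\emph{Case 1: $G=S_2$ or $S_3$.} Some $t\in\Gamma$ exchanges $x$ and $y$. It normalizes $W$ and acts by $-1$ on $\Delta\Psi$. Take $c=tb$. Then $tA_b=A_c$, so $\Delta\Psi\cap A_b\subset A_b\cap A_c$, and \eqref{eq:key} gives $|\Delta\Psi|\leq d$.

\emph{Case 2: $G=A_3$.} Now $W=M$ is normal in $\Gamma$, and $A_b=A$. Write $y=tx$ and take $c=tb$. Then $\Delta=1-t$, so the kernel of $\Delta$ on $A$ lies in $A\cap tA=A_b\cap A_c$. Thus $|\Delta A|\geq|A|/|A_b\cap A_c|$, and \eqref{eq:key} gives $|\Delta\Psi|\leq d\,|\Delta A|$.
\end{proof}

\begin{proposition}\label{prop:step}
We have $|D(\Gamma,\Omega)|\leq|D(M,\Omega_x)|\cdot d^{\log_2m}\cdot h(G)$.
\end{proposition}
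\begin{proof}
Restricting families to $\Omega_x$ gives a map $D(\Gamma,\Omega)\to D(M,\Omega_x)$. A family on $\Omega$ is determined by one of its members, so the kernel of this map is $\Psi/(A+\Gamma^\vee|_M)$. The map $\Delta$ sends the latter group onto $\Delta\Psi/\Delta A$, with kernel a quotient of
\[U=\Ker(\Delta)/\Gamma^\vee|_M\subset H^2(\Gamma,\La_{\Omega'}).\]
By Lemma \ref{lem:delta} it remains to show that $|U|\leq h(G)$.

Let $\psi\in\Ker(\Delta)$. Then $\psi_z=\psi_w$ on $\Gamma_z\cap\Gamma_w$ for every pair $(z,w)$ in the orbit of $(x,y)$. These pairs form a connected graph on $\Omega'$ because $G$ is primitive. So all the $\psi_z$ have the same restriction to $\Gamma_0=\Ker(\Gamma\to G)$. This means that $U$ restricts to zero in $H^2(\Gamma_0,\La_{\Omega'})$. The group $\Gamma_0$ acts trivially on the lattice $\La_{\Omega'}$, so $H^1(\Gamma_0,\La_{\Omega'})=0$. By inflation-restriction, $U\subset H^2(G,\La_{\Omega'})$.

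If $G$ is $2$-transitive, every pair of distinct points is in the orbit of $(x,y)$. Then $U\subset D(\Gamma,\Omega')$, which is killed by $m$ by Lemma \ref{lem:D}.
\end{proof}

\subsection{The affine case}

\begin{proposition}\label{prop:affine}
If $G$ is primitive of degree $m$ with abelian socle, then $h(G)\leq\gamma(m)$.
\end{proposition}
\begin{proof}
Write $G=V\rtimes L$, where $V=\mathbb F_p^e$ acts regularly and $L$ is irreducible and faithful on $V$. Write $\La=\La_{\Omega'}$. By \eqref{eq:lattice} we have $\La^V=0$ and $H^1(V,\La)=V^\vee$. Also $H^2(V,\La)=H^3(V,\ZZ)$ is the space $\mathrm{Alt}(V)$ of alternating bilinear forms on $V$. The Hochschild--Serre spectral sequence gives
\[h(G)\leq|H^1(L,V^\vee)|\cdot|\mathrm{Alt}(V)^L| .\]

A nonzero invariant form is nondegenerate, by irreducibility. So $\mathrm{Alt}(V)^L=0$ if $e$ is odd. If $e$ is even, the Pfaffian is a form of degree $e/2$ with no nontrivial zero on $\mathrm{Alt}(V)^L$, and the Chevalley--Warning theorem gives $\dim\mathrm{Alt}(V)^L\leq e/2$.

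By Guralnick and Hoffman \cite{GH}, the first cohomology of a faithful irreducible module has at most half the dimension of the module. Hence $h(G)\leq m$, which suffices for $m\geq8$. If $m$ is prime, both factors are trivial. If $m=4$, then $L$ has a normal subgroup of order $3$ without nonzero fixed vectors on $V^\vee$. So $H^1(L,V^\vee)=0$ and $h(G)\leq2=\gamma(4)$.
\end{proof}

\subsection{Results for simple groups}

Let $S$ be a nonabelian finite simple group. We call $(S,R)$ a \emph{primitive pair} if $R=S\cap Y$, where $Y\not\supset S$ is a maximal subgroup of an almost simple group with socle $S$. Then $1\neq R=N_S(R)\neq S$. We put
\[\mu=[S:R],\qquad z=|R^{\ab}|,\qquad s=|H^3(S,\ZZ)|,\]
and let $\mu_0$ be the least index of a proper subgroup of $S$. The order $s$ of the Schur multiplier is given in \cite[Theorem 5.1.4]{KL}, and $\mu_0$ in \cite[\S3]{GMPS}.

We use two results of Aschbacher and Guralnick \cite[Theorems 2 and 3]{AG}:
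\begin{itemize}
\item[(a)] A subgroup $L$ of $S_r$ has $|L^{\ab}|\leq2^{r-1}$.
\item[(b)] If $L$ acts faithfully on a finite vector space $V$ of characteristic $p$ and $O_p(L)=1$, then $|L^{\ab}|\leq|V|$.
\end{itemize}

\begin{lemma}\label{lem:parabolic}
Let $(S,R)$ be a primitive pair with $S$ of Lie type in characteristic $p$. If $O_p(R)\neq1$, then $R$ is parabolic and $z\leq\mu$.
\end{lemma}
\begin{proof}
By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, $R$ lies in a proper parabolic subgroup normalized by $Y$. Since $Y$ is maximal, $R$ equals this subgroup. Its unipotent radical $Q=O_p(R)$ satisfies $C_R(Q)\subset Q$ \cite[Corollary 3.1.4]{GLS}.

Let $V$ be the direct sum of the factors of an $R$-chief series of $[Q,R]$. A $p'$-element of $R$ acting trivially on $V$ acts trivially on all factors of a normal series of $Q$. It therefore centralizes $Q$, and is trivial. So $R/Q$ is faithful on $V$, and (b) gives
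\[z\leq|(R/Q)^{\ab}|\cdot[Q:[Q,R]]\leq|V|\cdot[Q:[Q,R]]=|Q| .\]
The opposite unipotent radical has order $|Q|$ and meets $R$ trivially, so $|Q|\leq\mu$.
\end{proof}

\begin{lemma}\label{lem:simple}
For every primitive pair we have $zs\leq\gamma(\mu)$, unless $(S,\mu)$ is $(A_5,5)$, $(A_6,6)$, $(A_7,7)$ or $(A_6,10)$. In these cases $zs=6,6,6,24$ respectively.
\end{lemma}
\begin{proof}
Let $\mathcal F$ consist of $A_5,\dots,A_8$, $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_3(5)$, the Tits group and the sporadic groups. We treat $\mathcal F$ last. We regard $\PSL_3(2)$, ${}^2G_2(3)'$ and $\PSU_4(2)$ as $\PSL_2(7)$, $\PSL_2(8)$ and $\PSp_4(3)$.

\emph{Case 1: $S=A_r$ with $r\geq9$.} Here $s=2$. If $Y$ is intransitive or imprimitive on $r$ points, then $R$ is the even part of $S_i\times S_{r-i}$ or of $S_i\wr S_{r/i}$. So $z\leq4$ and $zs\leq8\leq\gamma(\mu)$. If $Y$ is primitive, Bochert's theorem \cite[Theorem 3.3B]{DM} gives $\mu\geq\frac12\lfloor\frac{r+1}2\rfloor!\geq60$. By (a), $zs\leq2^r\leq\mu^2\leq\gamma(\mu)$.

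\emph{Case 2: $S=\PSL_2(q)$ with $q\in\{7,8\}$ or $q\geq11$.} Here $s\leq2$. If $R$ is a Borel subgroup then $zs=q-1<q+1=\mu\leq\gamma(\mu)$. Otherwise, by Dickson's list of subgroups, $R$ is dihedral, $A_4$, $S_4$, $A_5$, $\PSL_2(q_0)$ or $\mathrm{PGL}_2(q_0)$. Then $zs\leq8$, which suffices if $\mu\geq8$. The only other possibility is $\mu=q=7$ and $R=S_4$, where $zs=4<\gamma(7)$.

\emph{Case 3: the other groups of Lie type outside $\mathcal F$.} Let $p$ be the characteristic. The table below gives the size of a standard module $V$ in characteristic $p$. It is a faithful module for a central extension of $S$ by a $p'$-group of scalars. We claim that
\begin{equation}\label{eq:lie}
|V|\,s\leq\gamma(\mu_0).
\end{equation}
This suffices. Indeed, if $O_p(R)=1$ then (b), applied to the preimage of $R$, gives $z\leq|V|$. If $O_p(R)\neq1$ then $z\leq\mu$ by Lemma \ref{lem:parabolic}. Since $S$ acts nontrivially on the lines of $V$, we have $|V|\geq\mu_0$, and so $s\leq\gamma(\mu_0)/\mu_0\leq\gamma(\mu)/\mu$.

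In each row of the table we have $|V|\,s\leq\mu_0^{\,j}$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c|c}
$S$&$|V|$&$\mu_0\geq$&$s\leq$&$j$\\\hline
$\PSL_r(q)$, $r\geq3$&$q^r$&$q^{r-1}$&$q$&$2$\\
$\PSp_r(q)$, $r\geq4$, $q\geq3$&$q^r$&$q^{r-1}$&$2$&$2$\\
$\mathrm{Sp}_r(2)$, $r\geq6$&$2^r$&$2^{r-2}$&$2$&$2$\\
$\mathrm P\Omega^\epsilon_r(q)$, $r\geq7$&$q^r$&$q^{r-2}$&$6$&$2$\\
$\PSU_r(q)$, $r\geq5$&$q^{2r}$&$q^{2r-4}$&$q^{2r-8}$&$2$\\
$G_2(q)$, $q\geq3$&$\leq q^7$&$q^4$&$3$&$2$\\
$\PSU_3(q)$, $q=4$ or $q\geq7$&$q^6$&$q^3+1$&$3$&$5/2$\\
$\PSU_4(q)=\mathrm P\Omega_6^-(q)$, $q\geq3$&$q^6$&$q^4$&$36$&$5/2$\\
${}^2B_2(q)$, $q\geq8$&$q^4$&$q^2+1$&$4$&$5/2$\\
${}^2G_2(q)$, $q\geq27$&$q^7$&$q^3+1$&$1$&$5/2$\\
${}^3D_4(q)$&$q^{24}$&$q^9$&$1$&$3$\\
$F_4(q)$, and ${}^2F_4(q)$ with $q\geq8$&$\leq q^{26}$&$q^{10}$&$2$&$3$\\
$E_6(q)$&$q^{27}$&$q^{16}$&$3$&$3$\\
${}^2E_6(q)$&$q^{54}$&$q^{20}$&$12$&$3$\\
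$E_7(q)$&$q^{56}$&$q^{27}$&$2$&$3$\\
$E_8(q)$&$q^{248}$&$q^{57}$&$1$&$5$
\end{tabular}
\end{center}
By \eqref{eq:gamma}, this proves \eqref{eq:lie} whenever $\mu_0\geq2^{2j+1}$. The groups left over are $\PSL_3(3)$, $\PSL_3(5)$, $\PSL_5(2)$, $\PSp_4(3)$ and $\mathrm{Sp}_6(2)$. For them $(\mu_0,|V|s)$ equals $(13,27)$, $(31,125)$, $(31,32)$, $(27,162)$ and $(28,128)$. Since $\gamma(13)>31$ and $\gamma(27)>480$, \eqref{eq:lie} holds here too.

\emph{Case 4: $S\in\mathcal F$.} Since $z\leq|S|/\mu$, we need only consider pairs with $|S|\,s>\mu\gamma(\mu)$. By the orders, multipliers and subgroups of small index in \cite{Atlas}, these are the following.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
$S$&$(R,\mu,zs)$\\\hline
$A_5$&$(A_4,5,6)$, $(5{:}2,6,4)$\\
$A_6$&$(A_5,6,6)$, $(3^2{:}4,10,24)$, $(S_4,15,12)$\\
$A_7$&$(A_6,7,6)$, $(\PSL_2(7),15,6)$, $(S_5,21,12)$\\
$A_8$&$(A_7,8,2)$, $(2^3{:}\PSL_3(2),15,2)$, $(S_6,28,4)$\\
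$\PSL_3(4)$&$(2^4{:}A_5,21,48)$, $(A_6,56,48)$\\
$M_{11}$&$(M_{10},11,2)$, $(\PSL_2(11),12,1)$\\
$M_{12}$, $M_{22}$&$(M_{11},12,2)$, $(\PSL_3(4),22,12)$ respectively\\
$M_{23}$, $M_{24}$&$(M_{22},23,1)$, $(M_{23},24,1)$ respectively\\
$HS$, $Co_3$&$(M_{22},100,2)$, $(McL{:}2,276,2)$ respectively
\end{tabular}
\end{center}
We have $\gamma(6)>4$, $\gamma(21)>174$, and $\gamma(\mu)\geq\mu$ for $\mu\geq8$. This leaves only the four stated exceptions.
\end{proof}

\subsection{General case}

\begin{proposition}\label{prop:primitive}
Every primitive group $G$ of degree $m$ satisfies $h(G)\leq\gamma(m)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:affine} we may assume that $G$ has a minimal normal subgroup $N=S^l$ with $S$ nonabelian simple. Write $\La=\La_{\Omega'}$. As $N$ is transitive and perfect, \eqref{eq:lattice} gives $\La^N=H^1(N,\La)=0$ and an exact sequence
\begin{equation}\label{eq:socle}
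0\to N_x^\vee\to H^2(N,\La)\to H^3(N,\ZZ)\to H^3(N_x,\ZZ).
\end{equation}
By inflation-restriction, $H^2(G,\La)$ embeds in the $G_x$-invariants of $H^2(N,\La)$. We have $H^3(N,\ZZ)=H^3(S,\ZZ)^l$, and $G_x$ permutes the $l$ factors transitively because $G=NG_x$. Hence
\[|H^2(G,\La)|\quad\text{divides}\quad s\cdot|(N_x^\vee)^{G_x}| .\]

By the O'Nan--Scott theorem \cite{LPS} there are two possibilities. In the first, $N_x$ is trivial or a product of copies of $S$, and $m\geq|S|$. Then $h(G)\leq s\leq|S|\leq\gamma(m)$.

In the second, $N_x=R^l$ for a primitive pair $(S,R)$, and $m=\mu^l$. Then $|H^2(G,\La)|$ divides $zs$, and Lemma \ref{lem:simple} concludes outside its four exceptions. For these, $zs\leq24<\gamma(25)$, so we may assume that $l=1$. Then $G$ is $2$-transitive and only the $m$-torsion counts. For $m=5$ and $m=7$ it is trivial, since $zs=6$. For $m=10$ it has order at most $8<\gamma(10)$.

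For $m=6$, \eqref{eq:socle} identifies $H^2(N,\La)$ with the kernel of $H^3(A_6,\ZZ)\to H^3(A_5,\ZZ)$, where $H^3(A_6,\ZZ)=\ZZ/6\ZZ$. The double cover $\mathrm{SL}_2(9)$ of $A_6$ has only one involution, so it does not split over $A_5$. As $A_5$ is perfect, the map is nonzero on the $2$-part. Thus $h(G)\leq3<\gamma(6)$.
\end{proof}

\begin{theorem}\label{thm:bound}
If a profinite group $\Gamma$ acts transitively on a set $\Omega$ of size $n$, then $|D(\Gamma,\Omega)|\leq\gamma(n)$. Consequently, for every extension $K/k$ of number fields of degree $n$,
\[|\Sh^1(\T_K)|\leq|\Sh^2_{\mathcal C}(\X(\T_K))|\leq\gamma(n).\]
If $n$ is a power of $2$, equality holds throughout for suitable $K$ over any $k$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By Propositions \ref{prop:step} and \ref{prop:primitive} and by \eqref{eq:gamma},
\[|D(\Gamma,\Omega)|\leq\gamma(d)\,d^{\log_2m}\,\gamma(m)=\gamma(n).\]
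The second assertion follows from \eqref{eq:shaD}.

Let $n=2^r$. By Dirichlet's theorem and quadratic reciprocity, there are primes $p_1,\dots,p_r\equiv1\pmod8$, unramified in $k$, each a square modulo all the others. Then $K=k(\sqrt{p_1},\dots,\sqrt{p_r})$ has group $G=(\ZZ/2\ZZ)^r$, and all its decomposition groups are cyclic. So $|\Sh^1(\T_K)|=|H_2(G,\ZZ)|=2^{r(r-1)/2}=\gamma(n)$.
\end{proof}

\begin{example}
Ono's field $\QQ(\sqrt5,\sqrt{29},\sqrt{109},\sqrt{281})$ has $\tau=\frac{16}{64}$, see \cite{Ono}. Since $\gamma(16)=64$, no extension of degree $16$, Galois or not, has a larger obstruction to the Hasse norm principle.
\end{example}

\section{Tori attached to a CM-\'etale algebra}

\subsection{The torus of a graph}

Fix a finite simple graph with $r\geq1$ edges. To each vertex $u$ assign two primes $p_u,q_u\equiv1\pmod8$, all distinct and chosen as small as possible. For an edge $e=\{u,w\}$ put
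\[a_e=p_up_w,\quad b_e=-q_uq_w,\quad K_e^+=\QQ(\sqrt{a_e}),\quad K_e=K_e^+(\sqrt{b_e}).\]
Let $K=\prod_eK_e$, and write $N$ for the norm from $K$ to $K^+$. The primes are polynomially bounded in the number of vertices, so $K$ is constructed in polynomial time.

For a place $v$ of $\QQ$, let $\mathcal N_v$ be the group of $\lambda\in\QQ_v^\times$ that lie in $N(K\otimes\QQ_v)^\times$. Let $\mathcal N=\AA^\times\cap\prod_v\mathcal N_v$, where $\AA$ is the ad\`ele ring of $\QQ$. A quadratic extension of a local field splits every quaternion algebra. Hence $\mathcal N_v$ is the orthogonal complement, for the Hilbert symbol, of
\[\Theta_v=\langle\,b_e: a_e\in\QQ_v^{\times2}\,\rangle\subset\QQ_v^\times/\QQ_v^{\times2}.\]

The next lemma is a special case of the description of $\tau(\T^K)$ by an id\`elic index in \cite{GSY,LOYY}. We include a proof because we need the isomorphism itself.

\begin{lemma}\label{lem:idelic}
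We have $|H^1(\QQ,\X(\T^K))|=2^r$ and $\Sh^1(\T^K)\cong\AA^\times/\QQ^\times\mathcal N$. The dual of this group is the group of $\theta\in\QQ^\times/\QQ^{\times2}$ that lie in $\Theta_v$ for every $v$.
\end{lemma}
\begin{proof}
Let $\omega_e$ be the quadratic character of $\QQ(\sqrt{b_e})$. The character of $K_e/K_e^+$ is the restriction of $\omega_e$, so its corestriction to $\QQ$ is $2\omega_e=0$. By \eqref{eq:cm}, $H^1(\QQ,\X(\T^K))$ is the kernel of
\[(\mathrm{Cor},\mathrm{Res}):H^1(K^+,\QQ/\ZZ)\to H^1(\QQ,\QQ/\ZZ)\oplus H^1(K,\QQ/\ZZ).\]
This kernel has the $r$ characters of the extensions $K_e/K_e^+$ as a basis over $\mathbb F_2$.

By \eqref{eq:cm} again, $\Sh^1(\T^K)$ is the group of $c\in(K^+)^\times$ that lie in $\QQ_v^\times N(K\otimes\QQ_v)^\times$ for all $v$, modulo $\QQ^\times N(K^\times)$. Given such a $c$, choose an id\`ele $\lambda$ of $\QQ$ for which $c/\lambda$ is a norm everywhere locally. Its class modulo $\mathcal N$ is well defined, and we get a map $\Sh^1(\T^K)\to\AA^\times/\QQ^\times\mathcal N$. This map is injective by Hasse's norm theorem for the quadratic extensions $K_e/K_e^+$.

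Now let $\lambda$ be any id\`ele of $\QQ$. The id\`ele class character of $K_e/K_e^+$ takes at $\lambda$ the value $\omega_e(\lambda^2)$, which is trivial. By class field theory, $\lambda$ is an element of $(K^+)^\times$ times an id\`elic norm from $K$. So the map is surjective.

Finally $\mathcal N$ is open and contains all squares. The characters of $\AA^\times/\QQ^\times\mathcal N$ are therefore the characters $\lambda\mapsto\prod_v(\theta,\lambda_v)_v$ that are trivial on every $\mathcal N_v$.
\end{proof}

\begin{theorem}\label{thm:colour}
If the graph is $4$-colourable, then $\Sh^1(\T^K)=0$ and $\tau(\T^K)=2^r$. Otherwise $\Sh^1(\T^K)=\ZZ/2\ZZ$, its dual is generated by $\theta=-1$, and $\tau(\T^K)=2^{r-1}$.
\end{theorem}
\begin{proof}
Let $\theta$ be a squarefree integer lying in every $\Theta_v$. We first show that $\theta=\pm1$. Let $P$ consist of the primes $p_u,q_u$ and the prime factors of $\theta$. By Dirichlet's theorem, we can prescribe freely which elements of $P$ are squares modulo a prime $\ell\equiv1\pmod4$ outside $P$.

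Suppose that $\theta$ has a prime factor other than the $q_u$. Make this factor the only nonsquare in $P$. Then every $b_e$ is a square in $\QQ_\ell$ and $\theta$ is not, a contradiction. So the prime factors of $\theta$ are among the $q_u$. If $q_w$ is one of them, make $p_w$ and $q_w$ the only nonsquares in $P$. For an edge containing $w$, $a_e$ is a nonsquare, and for any other edge $b_e$ is a square. Again $\Theta_\ell$ is trivial while $\theta$ is a nonsquare. Hence $\theta=\pm1$.

It remains to decide when $-1$ lies in every $\Theta_v$. For $v=\infty$ and $v=2$, all $p_u$ and $q_u$ are squares in $\QQ_v$, so $\Theta_v=\langle-1\rangle$. For $v\equiv1\pmod4$, the number $-1$ is a square.

For a prime $\ell\equiv3\pmod4$, give the vertex $u$ the colour
\[\Big(\Big(\frac{p_u}\ell\Big),\Big(\frac{q_u}\ell\Big)\Big)\in\{\pm1\}^2 .\]
All $a_e$ and $b_e$ are units at $\ell$. So $-1\in\Theta_\ell$ if and only if some edge $e=\{u,w\}$ has $a_e$ a square and $b_e$ a nonsquare. This says that $p_up_w$ and $q_uq_w$ are both squares, that is, that $u$ and $w$ have the same colour. By Dirichlet's theorem, every assignment of four colours arises from some $\ell$. Thus $-1$ lies in every $\Theta_v$ exactly when the graph has no proper $4$-colouring. We conclude by Lemma \ref{lem:idelic} and Theorem \ref{thm:ono}.
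\end{proof}

Since $4$-colourability is NP-complete, this proves the first part of Theorem \ref{intro:cm}.

\subsection{Application to bilinear forms}

Two bilinear forms $\beta,\beta'$ are \emph{similar} if $\beta(x,y)=\lambda\beta'(fx,fy)$ for a nonzero scalar $\lambda$ and a linear isomorphism $f$. The link between similarity and the tori $\T^K$ is due to Cortella \cite{Cortella}.

For each edge $e=\{u,w\}$, let $\ell_e$ be the least prime such that
\[\ell_e\equiv7\ (\mathrm{mod}\ 8),\qquad\ell_e\equiv1\ (\mathrm{mod}\ q_uq_wp_w),\qquad\Big(\frac{\ell_e}{p_u}\Big)=-1 .\]
By Linnik's theorem it is polynomially bounded. Put $c=(-\ell_e)_e\in K^+$ and $\xi=(1+\sqrt{a_e}+\sqrt{b_e})_e\in K$. Define two nondegenerate bilinear forms on $K$ by
\[\beta_1(x,y)=\mathrm{Tr}_{K/\QQ}(\xi x\bar y),\qquad\beta_c(x,y)=\mathrm{Tr}_{K/\QQ}(c\,\xi x\bar y).\]

\begin{corollary}\label{cor:forms}
The forms $\beta_1$ and $\beta_c$ are similar over every $\QQ_v$. They are similar over $\QQ$ if and only if the graph is $4$-colourable.
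\end{corollary}
\begin{proof}
Let $\eta=\bar\xi/\xi$. The component of $(1-\eta)/(1+\eta)$ in $K_e$ is $\sqrt{b_e}/(1+\sqrt{a_e})$, which generates $K_e$. The fields $K_e$ are pairwise non-isomorphic, so $K=\QQ[\eta]$.

Both forms satisfy $\beta(y,x)=\beta(\eta x,y)$. A similarity between them over a field $F\supset\QQ$ therefore commutes with $\eta$, so it is multiplication by a unit of $K\otimes F$. It follows that the forms are similar over $F$ if and only if $c\in F^\times N(K\otimes F)^\times$.

The element $-\ell_e$ is a square at $2$, $q_u$ and $q_w$. So the Hilbert symbol $(-\ell_e,b_e)_v$ is trivial for all $v\neq\infty,\ell_e$. By quadratic reciprocity, $a_e$ is a nonsquare at $\ell_e$. Hence $c$ is a local norm from $K$ at every finite place of $\QQ$, while $-c$ is a local norm at $\infty$. Thus $c$ defines a class in $\Sh^1(\T^K)$. Under Lemma \ref{lem:idelic} it corresponds to the id\`ele equal to $-1$ at $\infty$ and to $1$ elsewhere. This id\`ele pairs nontrivially with $\theta=-1$. By Theorem \ref{thm:colour}, the class of $c$ vanishes exactly when the graph is $4$-colourable.
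\end{proof}

\section{Extensions of the results}

\subsection{Bounds for \'etale algebras}

\begin{proposition}
Let $E=K_1\times\dots\times K_r$ be a product of fields with $n_i=[K_i:k]$. Then $|\Sh^1(\T_E)|\leq n_1^{r-1}\prod_i\gamma(n_i)$.
\end{proposition}
\begin{proof}
Let $\Gamma=\Gamma_k$ and let $\Omega_1,\dots,\Omega_r$ be its orbits on $\Omega$. By \eqref{eq:shaD} and Theorem \ref{thm:bound}, it suffices to bound the kernel of $D(\Gamma,\Omega)\to\prod_iD(\Gamma,\Omega_i)$ by $n_1^{r-1}$. A class in this kernel is represented by a compatible family $\chi$ that vanishes on $\Omega_1$. Choose points $x_i\in\Omega_i$. For $i\geq2$, the character $\chi_{x_i}$ is trivial on $\Gamma_{x_i}\cap\Gamma_{x_1}$, which has index at most $n_1$ in $\Gamma_{x_i}$. These $r-1$ characters determine $\chi$.
\end{proof}

\subsection{Focal subgroups}

For a subgroup $H$ of a finite group $G$, the focal subgroup $\mathrm{Foc}_G(H)$ is generated by the elements $h^{-1}h'$ with $h,h'\in H$ conjugate in $G$. A character of $H$ defines a compatible family on $G/H$ exactly when it kills $\mathrm{Foc}_G(H)$. It extends to $G$ exactly when it kills $H\cap[G,G]$. Theorem \ref{thm:bound} therefore gives the following.

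\begin{corollary}
If $H$ has index $n$ in a finite group $G$, then $\mathrm{Foc}_G(H)$ has index at most $n^{(\log_2n-1)/2}$ in $H\cap[G,G]$.
\end{corollary}

For normal $H$ this follows from Green's bound. For $H$ the centre of $G$ it is Wiegold's bound on the commutator subgroup \cite{Wiegold}.

\subsection{The case of CM-fields}

Theorem \ref{thm:colour} uses a CM-\'etale algebra with many factors. We do not know whether computing $\tau(\T^K)$ remains NP-hard when $K$ is required to be a field.

\end{document}
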